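\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shL}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[An explicit projective model]
      {An Explicit Projective Model for Diagonal Quotients of Artin--Schreier Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ito and Schr\"oer attached a normal surface to the diagonal action of $\FF_q$ on a
product of certain Artin--Schreier curves, and showed that it embeds into $\PP^3$ with
degree $q$. We give a short, self-contained proof, which also yields the equation:
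the surface is the projective closure of $z^q-z=f(y)-g(y')$.
The resolution of the wild quotient singularity is obtained from this hypersurface,
with no need to compute the local ring of the singularity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Fermat surface of degree prime to the characteristic arises from a product of two
Fermat curves by blowing up, dividing by a cyclic group, and blowing down. This is an
instance of the inductive structure found by Shioda and Katsura (\cite{SK}, Theorem I).
Ito and Schr\"oer \cite{IS} studied a construction of a similar kind in which the
order of the group is a power of the characteristic, so that a
\emph{wild quotient singularity} appears. In this note we reprove their main theorem.

Let $k$ be an algebraically closed field of characteristic $p>0$, let $q\geq 2$ be a
power of $p$, and let $f,g$ be monic polynomials over $k$ of degree $q-1$.
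The group $G=\FF_q$ acts on the projective plane curves
$$
C:\quad x^q-x=f(y)\qquad\text{and}\qquad C':\quad x'^q-x'=g(y')
$$
by translating $x$ and $x'$. The diagonal quotient $(C\times C')/G$ has exactly one
singular point. Write
$$
h:X\lra (C\times C')/G
$$
for the minimal resolution, and $Z\subset X$ for the fundamental cycle.
The exceptional divisor consists of a central curve and $q+1$ terminal chains.
Each of the two fibrations $y,y':(C\times C')/G\ra\PP^1$ has one fiber through the
singular point, and we denote by $B_1,B_2\subset X$ the strict transforms of these
fibers, taken with reduced structure. Following \cite{IS}, Sections 5 and 6, let
$\bar{S}$ be the normal surface obtained from $X$ by contracting $B_1$, $B_2$ and all
terminal chains, and let $\bar{Z}$ be the Weil divisor on $\bar{S}$ that is the image
of $Z$. The facts implicit in this definition, including the existence of the
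contraction, will all be proved below.

\begin{maintheorem}
There is an isomorphism from $\bar{S}$ onto the hypersurface
$$
V:\quad T_3^q-T_0^{q-1}T_3=T_0^q\bigl(f(T_1/T_0)-g(T_2/T_0)\bigr)
$$
in $\PP^3$ that takes $\bar{Z}$ to the section by the plane $T_0=0$.
The sheaf $\bar{\shL}=\O_{\bar{S}}(\bar{Z})$ is invertible and very ample, with
$h^0(\bar{\shL})=4$, and its complete linear system gives this embedding of degree $q$.
The singularities of the image are $q-1$ rational double points of type $A_{q-1}$,
situated on the line $T_0=T_3=0$.
\end{maintheorem}

Apart from the equation, this is \cite{IS}, Theorem 6.2. Finding the equation is a
problem raised in the introduction of that paper. The original proof starts with the
complete local ring of the quotient singularity, and resolves it with the help of the
theory of ribbons. It goes on to establish $H^1(X,\O_X)=0$ by equivariant cohomology,
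to determine the degenerate fibers and the canonical divisor, and to bound
$h^0(\bar{\shL})$ along a filtration of $\bar{Z}$. Very ampleness is then deduced
from a conductor argument.

These steps can be avoided by running the construction backwards. We start with $V$,
whose singularities are visible from its equation. We resolve them, and blow up further
until $y$ and $y'$ become morphisms to $\PP^1$. Now $(C\times C')/G$ is the
normalization of $\PP^1\times\PP^1$ in the function field of $V$, so the resulting
smooth surface maps to it. The curves contracted by this map can be read off from
$y$ and $y'$, and none is a $(-1)$-curve. We have therefore arrived at $X$, and the
way back to $V$ is the contraction that defines $\bar{S}$. The argument is the same
for all $q$, and it uses no result of \cite{IS}.

The birational link between $V$ and $C\times C'$, given by the invariant $z=x-x'$,
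is not new. Pries and Ulmer (\cite{PU}, Section 3) show that surfaces of the form
$z^q-z=f(y)-g(y')$ are dominated by products of Artin--Schreier curves, adapting a
multiplicative construction of Berger \cite{Berger}. The function $-z/yy'$ is one of the
local invariants in \cite{IS}, Section 2, and we recognize $A_{q-1}$-singularities in
the same way as \cite{IS}, Proposition 3.1. Resolutions for wild quotients of products
of curves were also studied by Lorenzini \cite{Lorenzini}, and by Mitsui \cite{Mitsui}
for groups whose order is not divisible by $p^2$. What we add is the identification of
$V$ with $\bar{S}$ itself, by way of the backward construction of $X$.
We know of no earlier proof of the embedding theorem besides the original one.

\medskip
Section \ref{hypersurface} treats the singularities and the function field of $V$.
In Section \ref{resolution} we build the minimal resolution of $(C\times C')/G$ out
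of $V$. Section \ref{embedding} gives the fundamental cycle and completes the proof;
the canonical model and the Chern invariants then follow at once.

\section{The hypersurface}
\label{hypersurface}

Consider the homogeneous polynomial
$$
\Psi=T_0^{q-2}T_3+T_0^{q-1}\bigl(f(T_1/T_0)-g(T_2/T_0)\bigr)
$$
of degree $q-1$, so that $V\subset\PP^3$ has the equation $T_3^q=T_0\Psi$.
In the coordinates $y=T_1/T_0$, $y'=T_2/T_0$ and $z=T_3/T_0$, its affine part is
$$
U:\quad z^q-z=f(y)-g(y').
$$
This is finite and \'etale over the $(y,y')$-plane, hence smooth.
The complement of $U$ in $V$ is the line $L:T_0=T_3=0$, and the plane $T_0=0$
cuts out the divisor $qL$. Since $f$ and $g$ are monic, we have
\begin{equation}
\label{restriction}
\Psi|_L=T_1^{q-1}-T_2^{q-1}.
\end{equation}

\begin{proposition}
\label{singularities}
The surface $V$ is integral and normal. Its singularities are the $q-1$ points
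$(0:1:\lambda:0)\in L$ with $\lambda\in\FF_q^\times$, and each is a rational double
point of type $A_{q-1}$.
\end{proposition}

\proof
Near a point of $L$, dehomogenize with respect to $T_1$ or $T_2$, and write the
equation as
\begin{equation}
\label{local equation}
t_3^q=t_0\psi.
\end{equation}
If $\psi$ does not vanish at the point, the equation has a nonzero linear term, and $V$
is smooth there. By (\ref{restriction}), the remaining points are those listed, and
$\psi|_L$ has a simple zero at each of them. Then $t_0,t_3,\psi$ form a regular system
of parameters on $\PP^3$, and (\ref{local equation}) is the normal form for type
$A_{q-1}$. A surface in $\PP^3$ with isolated singularities is normal by Serre's
Criterion. Being connected, it is also integral.
\qed

\medskip
The curves $C$ and $C'$ are smooth, hence integral. Indeed, the affine part of $C$
is \'etale over the $y$-line, and at the only point at infinity the equation has a
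nonzero linear term, because $\deg(f)=q-1$. The same applies to $C'$.
The morphism $(y,y'):C\times C'\ra\PP^1\times\PP^1$ is finite and $G$-invariant,
so it induces a finite morphism
$$
\varphi:(C\times C')/G\lra\PP^1\times\PP^1.
$$

\begin{proposition}
\label{normalization}
The morphism $\varphi$ is the normalization of $\PP^1\times\PP^1$ in the function
field $k(V)$.
\end{proposition}

\proof
The quotient is normal and $\varphi$ is finite, so only the function field has to be
identified. The $G$-invariant functions $y$, $y'$ and $z=x-x'$ on $C\times C'$ satisfy
the equation of $U$, and $y,y'$ are algebraically independent. Since $V$ is integral,
we get inclusions
$$
k(V)=k(y,y',z)\subset k(C\times C')^G\subset k(C\times C').
$$
The second extension has degree $q$. The total extension is generated by $x$, which
satisfies $x^q-x=f(y)$, so it has degree at most $q$. Thus $k(V)=k(C\times C')^G$.
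\qed

\section{Resolution of the quotient singularity}
\label{resolution}

We now construct a smooth surface $X$ from $V$, in two steps.
That it is the surface $X$ of the introduction will be seen in
Proposition \ref{minimal resolution}.

First let $\tilde{S}\ra V$ be the minimal resolution. We recall its standard
description over a singularity (\ref{local equation}), which is toric and valid in
every characteristic (compare \cite{Fulton}, Section 2.6). There are $q$ charts, with
coordinates $\alpha_j,\beta_j$ for $0\leq j\leq q-1$, on which
$$
t_0=\alpha_j^{q-j-1}\beta_j^{q-j},\qquad t_3=\alpha_j\beta_j,\qquad
\psi=\alpha_j^{j+1}\beta_j^{j}.
$$
The exceptional divisor is a chain of $q-1$ smooth rational $(-2)$-curves, and the
canonical sheaf upstairs is the pullback of the dualizing sheaf. The strict transform
of $L$ is the axis $\beta_0=0$. It meets the chain in a single point, transversally,
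on the end component $\alpha_0=0$.

Denote the strict transform of $L$ by $A_0\simeq\PP^1$, and the chains over the $q-1$
singular points by $A_{i,1},\ldots,A_{i,q-1}$ for $1\leq i\leq q-1$, numbered so that
$A_{i,1}$ meets $A_0$. As $\omega_V=\O_V(q-4)$ and $L$ is a line, we have
$K_{\tilde{S}}\cdot A_0=q-4$. The Adjunction Formula gives
\begin{equation}
\label{selfintersection}
A_0^2=2-q\qquad\text{on $\tilde{S}$.}
\end{equation}

In the second step we remove the indeterminacies of $y=T_1/T_0$ and $y'=T_2/T_0$,
regarded as rational maps $V\dashrightarrow\PP^1$. The map $y'$ is defined away from
$b_1=(0:1:0:0)$, the map $y$ is defined away from $b_2=(0:0:1:0)$, and both have the
value $\infty$ wherever they are defined on $L$. The points $b_1,b_2$ are smooth on $V$,
so we may view them as points of $\tilde{S}$.

At $b_1$, put $t_i=T_i/T_1$. Here $\psi$ is a unit and $t_0=t_3^q/\psi$. So $t=t_3$ and
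$v=t_2\psi$ are local coordinates on $V$, the line $L$ is given by $t=0$, and
$$
y'=t_2/t_0=v/t^q.
$$
Set $v_j=v/t^j$, and for $j=1,\ldots,q$ successively blow up the point $t=v_{j-1}=0$.
The $j$-th blowing-up has two charts, with coordinates $(t,v_j)$ and
$(v_{j-1},v_j^{-1})$, on which
\begin{equation}
\label{charts}
y'=v_j/t^{q-j}\quadand 1/y'=v_{j-1}^{q-j}\,(v_j^{-1})^{q-j+1},
\end{equation}
respectively. The new exceptional curve is $t=0$ in the first chart and $v_{j-1}=0$
in the second. For $j<q$, the next center is the one point of this curve outside the
second chart, and it lies neither on $A_0$ nor on an earlier exceptional curve.
Hence the exceptional curves form a chain
$$
A_{0,1},\ldots,A_{0,q-1},B_1,
$$
attached to $A_0$ at its first member, with selfintersection numbers
$-2,\ldots,-2,-1$. By (\ref{charts}), the map $y'$ is now defined along the whole
chain. It equals $\infty$ on the $A_{0,j}$, and restricts to the coordinate $v_q$ on
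$B_1$. The map $y$ equals $\infty$ on the whole chain, because $y(b_1)=\infty$.

The same procedure at $b_2$, with the roles of $y$ and $y'$ exchanged, produces a chain
$A_{q,1},\ldots,A_{q,q-1},B_2$. Let $X$ be the resulting smooth projective surface.
It comes with two morphisms
$$
\pi:X\lra V\quadand \eta=(y,y'):X\lra\PP^1\times\PP^1.
$$
We keep the names of curves for their strict transforms. The complement of $U$ in $X$
is a simple normal crossing divisor with rational components, arranged as follows:
$$
\xymatrix@R=0.7em@C=2em{
 & A_{0,1}\ar@{-}[r] & \cdots\ar@{-}[r] & A_{0,q-1}\ar@{-}[r] & B_1\\
 & A_{1,1}\ar@{-}[r] & \cdots\ar@{-}[r] & A_{1,q-1}\\
A_0\ar@{-}[uur]\ar@{-}[ur]\ar@{-}[dr]\ar@{-}[ddr] & \vdots & & \vdots\\
 & A_{q-1,1}\ar@{-}[r] & \cdots\ar@{-}[r] & A_{q-1,q-1}\\
 & A_{q,1}\ar@{-}[r] & \cdots\ar@{-}[r] & A_{q,q-1}\ar@{-}[r] & B_2
}
$$
Exactly two of the centers were on $A_0$, so (\ref{selfintersection}) shows that on $X$
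\begin{equation}
\label{numbers}
A_0^2=-q,\qquad A_{i,j}^2=-2,\qquad B_1^2=B_2^2=-1.
\end{equation}
Put $A=A_0+\sum_{i=0}^q\sum_{j=1}^{q-1}A_{i,j}$. By construction,
\begin{equation}
\label{images}
\eta(A)=\{(\infty,\infty)\},\qquad \eta(B_1)=\{\infty\}\times\PP^1,\qquad
\eta(B_2)=\PP^1\times\{\infty\}.
\end{equation}

Recall that a resolution of a normal surface is minimal if and only if it contracts no
$(-1)$-curve, and that the minimal resolution is unique (\cite{Badescu}, Chapter 4).

\begin{proposition}
\label{minimal resolution}
The morphism $\eta$ factors over a morphism $h:X\ra(C\times C')/G$, which is the minimal
resolution of singularities. Its exceptional divisor is $A$, and $h(A)$ is the only
singular point of the quotient. The curves $B_1$ and $B_2$ are the strict transforms
of the reduced fibers $y=\infty$ and $y'=\infty$ through this point.
\end{proposition}

\proof
The surface $X$ is normal, with function field $k(V)$. By Proposition
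\ref{normalization} we therefore have $\eta=\varphi\circ h$ for a birational
morphism $h$. Since $\varphi$ is finite, $h$ contracts the same curves as $\eta$.
Now $\eta$ has finite fibers on $U$, so by (\ref{images}) these curves are exactly the
components of $A$. As $A$ is connected, $h(A)$ is a single point, and $h$ is an
isomorphism over its complement by Zariski's Main Theorem. According to
(\ref{numbers}), no component of $A$ is a $(-1)$-curve. So $h$ is the minimal
resolution, and in particular the point $h(A)$ is singular.
Finally, the fibers $y=\infty$ and $y'=\infty$ on $X$ are disjoint from $U$.
By (\ref{images}) their supports are $A\cup B_1$ and $A\cup B_2$, which gives the last
assertion.
\qed

\section{Fundamental cycle and projective embedding}
\label{embedding}

The \emph{fundamental cycle} $Z$ of Artin \cite{Artin} is the least effective divisor
with support $A$ whose intersection number with every component of $A$ is at most zero.
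Its coefficients were found in \cite{IS}, Proposition 3.3. Here is a direct argument.

\begin{proposition}
\label{fundamental cycle}
We have $Z=qA_0+\sum_{i=0}^q\sum_{j=1}^{q-1}(q-j)A_{i,j}$.
\end{proposition}

\proof
Let $D=mA_0+\sum m_{i,j}A_{i,j}$ be a divisor with positive coefficients, and put
$m_{i,0}=m$ and $m_{i,q}=0$. Then
$$
D\cdot A_0=-qm+\sum_{i=0}^q m_{i,1}\quadand
D\cdot A_{i,j}=m_{i,j-1}-2m_{i,j}+m_{i,j+1}.
$$
For the divisor in the statement, these numbers are $-1$ and $0$.
Conversely, suppose that they are all at most zero. Then each sequence
$m_{i,0},\ldots,m_{i,q}$ is concave, whence $m_{i,j}\geq m(q-j)/q$.
Since there are $q+1$ chains, $D\cdot A_0\leq 0$ forces $m_{i,1}\leq m-1$ for some $i$.
Together with $m_{i,1}\geq m-m/q$ this gives $m\geq q$, and in turn
$m_{i,j}\geq q-j$ for all $i,j$.
\qed

\medskip
\noindent\emph{Proof of the Theorem.}
By Proposition \ref{minimal resolution}, the surface $X$, the chains $A_{i,j}$ and the
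curves $B_1,B_2$ are those of the introduction. The birational morphism $\pi:X\ra V$
contracts $B_1$, $B_2$ and the $A_{i,j}$, and no other curve, and $V$ is normal.
Such a contraction is unique, because its target carries the quotient topology and the
structure sheaf $\pi_*(\O_X)$. Thus $\bar{S}$ exists and equals $V$.

Since $\pi$ maps $A_0$ isomorphically onto $L$, Proposition \ref{fundamental cycle}
gives $\bar{Z}=\pi_*(Z)=qL$, which is the section of $V$ by the plane $T_0=0$.
Hence $\bar{\shL}\simeq\O_V(1)$ is invertible and very ample. In the exact sequence
$$
0\lra\O_{\PP^3}(1-q)\lra\O_{\PP^3}(1)\lra\O_V(1)\lra 0,
$$
the term on the left has $H^0=H^1=0$, as $q\geq 2$. So $T_0,\ldots,T_3$ is a basis of
$H^0(\bar{S},\bar{\shL})$, and the complete linear system defines the inclusion
$V\subset\PP^3$, of degree $q$. The statement on the singularities is
Proposition \ref{singularities}.
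\qed

\medskip
The main global invariants, obtained in \cite{IS}, Sections 4--7 by other means, can
now be read off from the hypersurface.

\begin{corollary}
We have $K_{\bar{S}}=(q-4)\bar{Z}$ and $h^1(\O_X)=0$, and the surface $\tilde{S}$ has
$$
c_1^2=q(q-4)^2\quadand c_2=q^3-4q^2+6q.
$$
For $q\geq 5$, it is a minimal surface of general type with canonical model $\bar{S}$.
\end{corollary}

\proof
We have $\omega_V=\O_V(q-4)$, and $\omega_{\tilde{S}}$ is its pullback. This gives
$K_{\bar{S}}$ and $c_1^2$. For $q\geq 5$ it also shows that $K_{\tilde{S}}$ is nef and
big, and that the canonical ring is the section ring of the ample sheaf $\O_V(q-4)$.
The singularities of $V$ are rational, so $\O_X$, $\O_{\tilde{S}}$ and $\O_V$ have the
same cohomology, namely $h^0=1$, $h^1=0$ and $h^2=\binom{q-1}{3}$.
Noether's Formula $c_2=12\chi(\O_{\tilde{S}})-c_1^2$ yields the remaining value.
\qed

\end{document}
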